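# Likelihood Ratio Tests on the Stiefel Manifold at Every Concentration and in the Optimal Range of Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests for the matrix Langevin distribution are usually calibrated by assuming that the concentration is very small or very large. We show that no such assumption is needed. For $N$ observations on the Stiefel manifold $\mathcal V_{n,p}$, the one-sample and two-sample likelihood ratio statistics are within a constant times $(np/N^2+1/N)^{1/8}$ of the $\chi^2_{np}$ law in Kolmogorov distance. This holds for every value of the parameter, and the constant depends only on $n/(n-p)$. For the one-sample statistic, the condition $np=o(N^2)$ is also necessary. The result rests on a general theorem for exponential families. That theorem also gives Wilks' approximation for every log-concave exponential family with $k$ parameters when $\sqrt k\log k=o(N)$. This range is optimal up to the logarithm, whereas the classical condition is $k^{3/2}=o(N)$.

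## 1. Introduction

Observations consisting of orthonormal frames arise in cardiology, astronomy and computer vision. Their standard model is the matrix Langevin distribution (Downs, 1972; Khatri and Mardia, 1977; Chikuse, 2003). Its parameter is an $n\times p$ matrix $F$, whose singular values measure concentration.

Pal et al. (2020) motivate their Bayesian treatment of this model by a gap in the theory of testing. The available tests generally require both a large sample and a concentration that is either small or large, and the second requirement is hard to check. Wilks' theorem does not by itself close this gap. It applies to each fixed $F$, but supplies no sample size that works for all $F$. As the singular values grow, the Fisher information degenerates, possibly at many different rates at once. On the sphere, Paindaveine and Verdebout (2020a,b) study tests of location under high concentration and in high dimension. We know of no calibration on the Stiefel manifold that is uniform in the parameter.

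A second difficulty is that the number of parameters, $k=np$, may be large. For exponential families, Portnoy (1988) proved Wilks' theorem under moment conditions when $k^{3/2}=o(N)$. The finite sample bounds of Spokoiny (2012) and Anastasiou and Reinert (2020) also require $k$ to be small relative to $N$. He et al. (2021) found exact thresholds for several tests in the normal model, where the likelihood ratio is explicit.

In this article we treat both difficulties together. We first prove Wilks' theorem for exponential families in the range $k=o(N^2)$, under two conditions that follow from a Poincaré inequality (Theorem 1). This covers all log-concave families, at the cost of a logarithm. In this range the estimation error need not be small in the Fisher metric, so a Taylor expansion with a worst-case remainder fails. We instead control the remainder and its derivatives along the random segment joining the true mean to the sample mean.

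We then verify the two conditions for the matrix Langevin family, uniformly in $F$. This needs a separate argument, because the distribution lives on a manifold and is not log-concave. The outcome is a single $\chi^2$ calibration for all concentrations, valid exactly when $np=o(N^2)$, provided $p/n$ stays away from one (Theorem 2).

Several of the tools are borrowed. Interpolation with Stein kernels is standard (Nourdin and Peccati, 2012). Bounds on the third moment tensor, and potentials given by traces of powers, come from work on isoperimetry (Eldan, 2013; Lee and Vempala, 2024). Lemma 4 uses Eldan's stochastic localization in the manner of the Brownian transport map of Mikulincer and Shenfeld (2024).

Section 2 introduces the model, and Section 3 states the general theorem. Section 4 establishes the required properties of the distribution and its normalizing constant. Section 5 gives the results on testing, and Section 6 discusses what remains open. The theorems are proved in the Appendix.

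**Notational Convention**

- $\mathcal V_{n,p}=\{X\in\mathbb R^{n\times p}:X^TX=\mathbf I\}$, where $1\le p<n$.
- $\sigma=n-p$ and $\rho=n/\sigma$.
- $|\cdot|$ and $\langle\cdot,\cdot\rangle$ = Euclidean (Frobenius) norm and inner product.
- $\|\cdot\|$ = Operator norm; $\preceq$ = Positive semidefinite order.
- $c$ = A positive absolute constant that may change between lines; $a\lesssim b$ means $a\le cb$.
- $\operatorname{dist}(T,\chi^2_k)=\sup_q|P(T\le q)-P(\chi^2_k\le q)|$.

## 2. The matrix Langevin distribution on the Stiefel manifold

The distribution $\mathcal{ML}(F)$ has density $\exp\{\langle F,X\rangle-\psi(F)\}$ with respect to the uniform law on $\mathcal V_{n,p}$, where
$$\psi(F)=\phi(F^TF),\qquad \phi(S)=\log{}_0F_1(n/2;S/4).$$
Write $m=\nabla\psi(F)$ for its mean and $\Sigma=\nabla^2\psi(F)$ for its covariance operator. The map $F\mapsto m$ is a diffeomorphism onto $\{\|m\|<1\}$. We use the $p\times p$ matrices
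$$C=2\nabla\phi(F^TF),\qquad G=\mathbf I-m^Tm=E(X-m)^T(X-m).$$
Then $m=FC$, and the matrices $C$, $G$ and $F^TF$ commute. If $F$ is diagonal with entries $d_i$, then $m$ is diagonal with entries $h_i=d_iC_{ii}$.

Let $\overline W$ be the mean of a sample of size $N$. The likelihood ratio statistic for the value $F$ is
$$\Lambda=2N\,\mathcal I_F(\overline W),\qquad \mathcal I_F(w)=\sup_{F'}\{\langle F'-F,w\rangle-\psi(F')+\psi(F)\}.$$
Now take two independent samples of sizes $N_1,N_2$, with means $\overline W_1,\overline W_2$ and pooled mean $\overline W$. The likelihood ratio statistic for equality of their parameters is
$$\Lambda_{12}=2N_1\mathcal I_F(\overline W_1)+2N_2\mathcal I_F(\overline W_2)-2(N_1+N_2)\mathcal I_F(\overline W).\tag{1}$$
It does not depend on $F$, because $\mathcal I_F-\mathcal I_0$ is affine. We set it to $\infty$ if any term is infinite. Note that $\nabla\mathcal I_0(m)=F$ and $\nabla^2\mathcal I_0(m)=\Sigma^{-1}$.

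## 3. Likelihood Ratios in Exponential Families

Let $\{P_\theta\}$ be a natural exponential family on $\mathbb R^k$, $k\ge2$, with open parameter space and nonsingular covariance. Define $\mathcal I_\theta$, $\Lambda$ and $\Lambda_{12}$ as above. For an observation $X$ from $P_\theta$, with mean $m$ and covariance $\Sigma$, let $\xi=\Sigma^{-1/2}(X-m)$.

**Definition 1.** Let $\kappa\ge1$.

(Q) The family satisfies the *quadratic form condition* if, for every $\theta$ and every symmetric matrix $A$,
$$\operatorname{Var}_\theta(\xi^TA\xi)\le\kappa|A|^2.$$

(S) It satisfies the *Stein kernel condition* at $\theta$ if there is a random symmetric matrix $\tau$, jointly distributed with $\xi$, such that $E|\tau-\mathbf I|^2\le\kappa k$ and
$$E\langle\xi,\nabla f(\xi)\rangle=E\langle\tau,\nabla^2f(\xi)\rangle$$
for all smooth $f$ with bounded Hessian. Taking $f$ quadratic shows that $E\tau=\mathbf I$.

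**Theorem 1.** *Let the observations be drawn from $P_\theta$, and suppose that (Q) holds.*

*(a) If (S) holds at $\theta$, then*
$$\operatorname{dist}(\Lambda,\chi^2_k)\lesssim\Big(\frac{\kappa^2k}{N^2}+\frac\kappa N\Big)^{1/8}.$$

*(b) Without (S), $\operatorname{dist}(\Lambda,\chi^2_k)\lesssim k(\kappa/N)^{1/8}$.*

*(c) Both statements hold for $\Lambda_{12}$, with $N=\min(N_1,N_2)$.*

Part (a) is the main statement. Part (b) is an elementary bound that we need only in low dimensions.

Suppose that $\operatorname{Var}g(\xi)\le\kappa_0E|\nabla g(\xi)|^2$ for all smooth $g$ and all $\theta$. Then (Q) holds with $\kappa=4\kappa_0$. Courtade et al. (2019) show that this inequality also yields a Stein kernel with $E|\tau-\mathbf I|^2\le(\kappa_0-1)k$. Klartag (2023) proves that $\kappa_0\lesssim\log k$ for every standardized log-concave law on $\mathbb R^k$. A family generated by a log-concave density consists of log-concave laws and has an open parameter space. We therefore obtain the following.

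**Corollary 1.** *For every exponential family generated by a log-concave density on $\mathbb R^k$, and at every parameter value,*
$$\operatorname{dist}(\Lambda,\chi^2_k)\lesssim\Big(\frac{k\log^2k}{N^2}+\frac{\log k}N\Big)^{1/8}.$$

A dimension-free bound on $\kappa_0$ removes the logarithms. The power of $k$ cannot be improved. For a product of exponential distributions, $\Lambda$ is a sum of $k$ independent terms, each with mean $1+1/(6N)+O(N^{-2})$ and variance $2+O(N^{-1})$. The approximation then fails unless $k=o(N^2)$.

## 4. Properties of the Matrix Langevin distribution and ${}_0F_1$

The first lemma bounds the covariance from above, and the second bounds it from below. The last two establish (Q) and (S).

**Lemma 1.** *The function $\phi$ is concave on the positive semidefinite cone. Moreover:*

*(a) $\psi(F+H)\le\psi(F)+\langle m,H\rangle+\frac12\operatorname{tr}(HCH^T)$ for all $F,H$.*

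*(b) $\sigma C\preceq G\preceq nC$. Consequently $K=C^{-1}$ satisfies*
$$K\succeq\sigma\mathbf I,\qquad K^2-nK\preceq F^TF\preceq K^2.\tag{2}$$

*(c) $\mathcal I_0(w)\ge\dfrac n2|w|^2+\dfrac{n|w|^4}{8\rho p}$ whenever $\|w\|\le1$.*

**Proof of Lemma 1.** We use the Laguerre form of the integral of Kaneko (1993); see also Forrester (2010, Chapter 13). For an integer $L\ge1$, and up to a factor free of $S$,
$${}_1F_1\Big(-L;\frac n2;-\frac S{4L}\Big)\propto\int_{t_1>\dots>t_L>0}\prod_{l}\det(t_l\mathbf I+S)\,t_l^{\sigma}e^{-t_l/(2L)}\prod_{l<l'}(t_l-t_{l'})^4\,dt.\tag{3}$$
The integrand is jointly log-concave in $(t,S)$. By Prékopa's theorem, the logarithm $\phi_L$ of the left side is concave.

In the zonal series of the left side, the term indexed by a partition $\lambda$ is that of ${}_0F_1(n/2;S/4)$ multiplied by $(-L)_\lambda/(-L)^{|\lambda|}$. This factor tends to one and is at most $p^{|\lambda|}$ in modulus. Hence the series converge locally uniformly for complex $S$, and $\phi_L\to\phi$ together with all derivatives. So $\phi$ is concave.

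(a) Apply the tangent inequality for $\phi$ at $F^TF$ to the point $(F+H)^T(F+H)$.

(b) By (a), $\operatorname{Cov}(X^Ta)\preceq C$ for every unit vector $a\in\mathbb R^n$. If $F^Ta=0$, then $\psi(F+av^T)=\phi(F^TF+vv^T)$, so equality holds. Sum over an orthonormal basis containing $\sigma$ vectors of the second kind. This gives the bounds on $G$, and shows that $C$ is positive definite. Then (2) follows from $K^2-F^TF=K^2G$ and $G\preceq\mathbf I$.

(c) Let $\mathbb E$ denote expectation under the normalized integrand in (3), with $S=F^TF$. Put $R_l=(t_l\mathbf I+S)^{-1}$. Then
$$C_L:=2\nabla\phi_L=2\,\mathbb E\sum_lR_l,\qquad \nabla^2\phi_L[A,A]\ge-\mathbb E\sum_l\operatorname{tr}(R_lA)^2,$$
since the omitted term is a variance. Integration by parts along $(1,\dots,1)$ gives $\mathbb E\sum_l(\sigma/t_l+\operatorname{tr}R_l)=1/2$. Therefore
$$\mathbb E\sum_l(p/t_l-\operatorname{tr}R_l)=\frac{p-n\operatorname{tr}C_L}{2\sigma}.$$
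Take $A=F^TH+H^TF$, and let $H$ run over the standard basis of $\mathbb R^{n\times p}$. The sum of $\operatorname{tr}(R_lA)^2$ over this basis is
$$2\operatorname{tr}(SR_l^2)+2\operatorname{tr}(SR_l)\operatorname{tr}R_l\le2(p+1)\operatorname{tr}(SR_l)/t_l=2(p+1)(p/t_l-\operatorname{tr}R_l).$$
Compute the Laplacian of $\phi_L(F^TF)$ by the chain rule and let $L\to\infty$. We obtain
$$p-|m|^2=\operatorname{tr}\Sigma\ge n\operatorname{tr}C-\frac{p+1}\sigma(p-n\operatorname{tr}C).$$
Hence $n\operatorname{tr}C\le p-\sigma|m|^2/(n+1)\le p-|m|^2/(2\rho)$, and
$$\frac{\operatorname{tr}K}p\ge\frac p{\operatorname{tr}C}\ge n\Big(1+\frac{|m|^2}{2\rho p}\Big).$$
For $d_i\ge0$, both $K_{ii}$ and $h_i$ are ordered in the same way as the $d_i$. This follows from symmetry, the concavity of $\phi$ and the convexity of $\psi$. Chebyshev's sum inequality, applied at the mean $m=sw$, now gives
$$\frac d{ds}\mathcal I_0(sw)=s\operatorname{tr}(Kw^Tw)\ge ns|w|^2\Big(1+\frac{s^2|w|^2}{2\rho p}\Big).$$
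Integrate over $0<s<1$. ∎

**Lemma 2.** *For every $F$ and every $\Delta\in\mathbb R^{n\times p}$,*
$$\langle\Delta,\Sigma^{-1}\Delta\rangle\le3n\rho\Big\{|\Delta G^{-1/2}|^2+\tfrac12\big|G^{-1/2}(m^T\Delta+\Delta^Tm)G^{-1/2}\big|^2\Big\}.$$

**Proof of Lemma 2.** The expression in braces is the second derivative at $m$, in the direction $\Delta$, of $\mathcal L(w)=-\frac12\log\det(\mathbf I-w^Tw)$. We must therefore show that $3n\rho\mathcal L-\mathcal I_0$ is convex.

This function is invariant under left and right orthogonal transformations. Such a function is convex if its restriction to diagonal matrices is convex (Lewis, 1995). The restriction of $\mathcal L$ has a diagonal Hessian with entries $(1+h_i^2)/G_{ii}^2$. The restriction of $\mathcal I_0$ has the inverse of the covariance matrix of $(X_{11},\dots,X_{pp})$ as its Hessian. Since $G_{ii}\le nC_{ii}$, it suffices to prove, for diagonal $F$, that
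$$\operatorname{Var}\Big(\sum_ib_iX_{ii}\Big)\ge\frac\sigma3\sum_ib_i^2C_{ii}^2.\tag{4}$$

Let $i,j\le p<\alpha\le n$. Let $L_{i\alpha}$ generate the rotation of rows $i$ and $\alpha$, so that $L_{i\alpha}X_{ij}=X_{\alpha j}$ and $L_{i\alpha}X_{\alpha j}=-X_{ij}$. Invariance of the uniform law gives
$$E[d_iX_{\alpha i}\,g]=-E[L_{i\alpha}g].\tag{5}$$
Also $EX_{\alpha i}^2=C_{ii}$, by the proof of Lemma 1(b). For $a\in\mathbb R^p$ define
$$\mathcal X=\sum_{i,\alpha}a_iX_{\alpha i}L_{i\alpha},\qquad s=\sum_{i,\alpha}a_i(d_iX_{\alpha i}^2-X_{ii}).$$
Applying (5) to $a_iX_{\alpha i}g$ and summing gives $E[sg]=-E[\mathcal Xg]$. In particular $Es=0$, and
$$Es^2=\sigma^2\sum_ia_i^2C_{ii}+2\sum_{i,j,\alpha}a_ia_j\,E[d_iX_{\alpha i}X_{\alpha j}X_{ji}].$$
By (5), the last expectation equals $E[X_{ij}X_{ji}]-\delta_{ij}C_{ii}$. We have $\sigma C_{ii}\le1$. We also have $\sum a_ia_jX_{ij}X_{ji}\le|a|^2$, because the rows of $X$ have norm at most one. Thus $Es^2\le3\sigma|a|^2$.

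For $g=\sum b_iX_{ii}$ we get $-E[sg]=\sigma\sum a_ib_iC_{ii}$. Choose $a_i=b_iC_{ii}$. The Cauchy–Schwarz inequality then gives (4). ∎

**Lemma 3.** *Let $K$ and $K'$ correspond to the parameters $F$ and $F'$. Suppose that $a>0$, $b\ge0$ and*
$$|F'v|\ge a|Kv|-b|K^{1/2}v|\qquad\text{for all }v\in\mathbb R^p.$$
*Then $\lambda=\|K^{1/2}K'^{-1}K^{1/2}\|$ satisfies*
$$\lambda\le\frac2a+\frac{b^2}{a^2\sigma},\qquad\text{and}\qquad\lambda\le\frac1a+\frac{2b}{a^2\sqrt\sigma}\quad\text{if }b\le\frac{a\sqrt\sigma}2.$$

**Proof of Lemma 3.** If $|Kv|\le\ell|K'v|$ for all $v$, then $K\preceq\ell K'$ by operator monotonicity of the square root, and so $\lambda\le\ell$. By (2), both $|F'v|$ and $\sigma|v|$ are at most $|K'v|$. The first bound now follows from
$$b|K^{1/2}v|\le\frac a2|Kv|+\frac{b^2}{2a}|v|.$$
The second follows from $|K^{1/2}v|\le|Kv|/\sqrt\sigma$, together with $1/(1-x)\le1+2x$ for $0\le x\le1/2$. ∎

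**Lemma 4.** *(a) The matrix Langevin family satisfies (Q) with $\kappa\lesssim n^{12}$.*

*(b) There is an absolute constant $\sigma_0$ such that, if $\sigma\ge\sigma_0$, then (Q) holds, and (S) holds at every $F$, with $\kappa=e^{c\rho^2}$.*

**Proof of Lemma 4.** Fix $F$ and put $U=(X-m)K^{1/2}$. Lemma 1(a) gives $Ee^{\langle H,U\rangle}\le e^{|H|^2/2}$. The usual net argument then yields
$$P(\|U\|>c\sqrt n+cx)\le e^{-x^2}.\tag{6}$$
Let $\Gamma=C^{1/2}G^{-1/2}$, so that $\|\Gamma\|\le\sigma^{-1/2}$. For $\Delta=X-m$, the constraint $X^TX=\mathbf I$ reads $m^T\Delta+\Delta^Tm=G-\Delta^T\Delta$. By Lemma 2 there is therefore a linear map $\Pi$, of norm at most $\sqrt{3n\rho}$, such that
$$\xi=\Xi(U),\qquad\Xi(u):=\Pi\big(u\Gamma,\ \mathbf I-\Gamma^Tu^Tu\Gamma\big).$$
The polynomial map $\Xi$ is defined on all of $\mathbb R^{n\times p}$, and
$$\|\nabla\Xi(u)\|\le\sqrt3\,\rho\,(1+2\|u\|/\sqrt\sigma).\tag{7}$$
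Part (a) follows from $\operatorname{Var}(\xi^TA\xi)\le|A|^2E|\xi|^4$, since $E|\xi|^4\lesssim(n\rho)^2(np)^4\le n^{12}$. We prove (b) in three steps.

*Step 1: localization.* Let $\beta_t$ be an independent standard Brownian motion in $\mathbb R^{n\times p}$, and let $y_t=tU+\beta_t$. Conditioning on the path of $y$ up to time $t$ tilts the law of $U$ by $\exp(\langle y_t,U\rangle-t|U|^2/2)$. On the manifold, $|U|^2$ equals a constant minus $2\langle F,X\rangle$. The conditional law of $X$ is therefore $\mathcal{ML}(F_t)$, where
$$F_t=(1+t)F+y_tK^{1/2}=(m+tX)K+\beta_tK^{1/2}.\tag{8}$$
By the innovation theorem,
$$dy_t=\alpha(t,y_t)\,dt+d\tilde\beta_t,\qquad\alpha(t,y)=E[U\mid y_t=y],$$
where $\tilde\beta$ is a Brownian motion. The drift is smooth with bounded derivatives in $y$, because $U$ is bounded. Hence $y$ is a functional of $\tilde\beta$.

The Jacobian $\nabla_y\alpha(t,y_t)$ is the conditional covariance of $U$. By Lemma 1(a), its norm is at most $\lambda_t=\|K^{1/2}K(F_t)^{-1}K^{1/2}\|$.

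*Step 2: the accumulated covariance.* Define
$$\Theta=\int_0^\infty\Big(\lambda_t-\frac1{1+t}\Big)_+dt.$$
By (2), $|Fv|\ge|Kv|-\sqrt n\,|K^{1/2}v|$. For $t\le3$, apply Lemma 3 to the first expression in (8), with $a=1+t$ and $b=(1+t)\sqrt n+\|y_t\|$. This gives
$$\lambda_t\le2+(\sqrt n+\|U\|+\|\beta_t\|)^2/\sigma.$$
For $t\ge3$, use the second expression, with $a=t-1\ge2t/3$ and $b=\|\beta_t\|$. If $b>a\sqrt\sigma/2$, then $2/a\le4b/(a^2\sqrt\sigma)$ and $b\le2(b-t\sqrt\sigma/6)$. Both cases of Lemma 3 therefore give
$$\lambda_t\le\frac1{t-1}+\frac{9\|\beta_t\|}{t^2\sqrt\sigma}+\frac{9(\|\beta_t\|-t\sqrt\sigma/6)_+^2}{t^2\sigma}.$$
It follows that $\Theta\lesssim(\sqrt n+\|U\|+Y)^2/\sigma$, where
$$Y=\sup_{t\le3}\|\beta_t\|+\int_3^\infty\frac{\|\beta_t\|}{t^2}dt+\Big(\int_3^\infty\frac{(\|\beta_t\|-t\sqrt\sigma/6)_+^2}{t^2}dt\Big)^{1/2}.$$
Since $E\|\beta_t\|^4\lesssim n^2t^2$ and $(x-z)_+\le x^2/z$ for $z>0$, we have $EY\lesssim\sqrt{\rho n}$.

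The functional $Y$ is $c$-Lipschitz in the Cameron–Martin norm $|h|_{\mathcal H}^2=\int|\dot h_t|^2dt$. For the first two terms this follows from $|h_t|\le\sqrt t\,|h|_{\mathcal H}$. For the third it follows from Hardy's inequality $\int|h_t|^2t^{-2}dt\le4|h|^2_{\mathcal H}$. Gaussian concentration and (6) now give
$$P(\Theta>c\rho^2+cx^2/\sigma)\le2e^{-x^2}.$$
Hence $Ee^{8\Theta}\le e^{c\rho^2}$ once $\sigma$ exceeds an absolute constant $\sigma_0$.

*Step 3: differentiation.* Let $\mathsf D$ be the Malliavin derivative with respect to $\tilde\beta$. Differentiating the equation for $y$ in a direction $h$ and applying Grönwall's inequality gives
$$|\mathsf D_hy_t|\le\int_0^t\exp\Big(\int_s^t\lambda_u\,du\Big)|\dot h_s|\,ds\le e^\Theta(1+t)\int_0^t\frac{|\dot h_s|}{1+s}ds\le e^\Theta(1+t)|h|_{\mathcal H}.$$
Thus $U_t=y_t/(1+t)$ satisfies $\|\mathsf DU_t\|\le e^\Theta$. By (6), (7) and Step 2, $E\|\mathsf D\,\Xi(U_t)\|^4\le e^{c\rho^2}$ uniformly in $t$. Also $\Xi(U_t)\to\xi$ in $L^4$. By closedness of $\mathsf D$ (Nualart, 2006, Lemma 1.5.3) and weak lower semicontinuity, $\xi$ is Malliavin differentiable and
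$$\mathcal J:=E\|\mathsf D\xi\|^4\le e^{c\rho^2}.$$

Let $(\mathsf P_s)$ be the Ornstein–Uhlenbeck semigroup. Gaussian integration by parts (Nourdin and Peccati, 2012, Section 2.9) shows that the symmetrization $\tau$ of
$$\int_0^\infty e^{-s}\langle\mathsf D\xi_a,\mathsf P_s\mathsf D\xi_b\rangle_{\mathcal H}\,ds$$
is a Stein kernel. Since $\mathsf P_s$ is a contraction on $L^4$, we have $E\|\tau\|^2\le\mathcal J$. Therefore $E|\tau-\mathbf I|^2\le\mathcal Jk$, which is (S).

The Gaussian Poincaré inequality gives
$$\operatorname{Var}(\xi^TA\xi)\le4\sqrt{\mathcal J}\,(E|A\xi|^4)^{1/2}.$$
Applying this to $A^2$ gives $E|A\xi|^4\le|A|^4+4\sqrt{\mathcal J}\,|A|^2(E|A\xi|^4)^{1/2}$. Hence $(E|A\xi|^4)^{1/2}\le(1+4\sqrt{\mathcal J})|A|^2$, and (Q) follows. ∎

## 5. Hypothesis testing

We can now state the result for the Stiefel manifold.

**Theorem 2.** *Let $1\le p<n$, and let the observations be drawn from $\mathcal{ML}(F)$.*

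*(a) For every $N$,*
$$\sup_{F\in\mathbb R^{n\times p}}\operatorname{dist}(\Lambda,\chi^2_{np})\le e^{c\rho^2}\Big(\frac{np}{N^2}+\frac1N\Big)^{1/8}.$$

*(b) The same bound holds for the two-sample statistic $\Lambda_{12}$, with $N=\min(N_1,N_2)$ and the supremum taken over the common parameter.*

*(c) Let $N\to\infty$, and let $(n,p)$ vary with $N$ so that $\rho$ stays bounded. Then the supremum in (a) tends to zero if and only if $np/N^2\to0$.*

No condition is placed on the singular values of $F$. They may vanish, coincide, or grow with $N$ at different rates. In part (b), the common parameter is an unknown nuisance, and the bound controls the size of the test over the entire null hypothesis. Parts (a) and (b) allow the number of parameters to be much larger than the number of observations.

**Example 1.** The vectorcardiograms analyzed by Pal et al. (2020) lie in $\mathcal V_{3,2}$. On this manifold, the test that compares $\Lambda_{12}$ with a quantile of $\chi^2_6$ attains its nominal size as the two group sizes grow. The convergence is uniform in the concentration, so no preliminary assessment of the concentration is required.

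**Remark 1.** Under the uniform improper prior of Pal et al. (2020), the posterior kernel at $F=MDV^T$, divided by its supremum, equals $e^{-\Lambda/2}$. The posterior level set of relative height $e^{-q/2}$ is therefore the set $\{F:\Lambda<q\}$. By part (a), its frequentist coverage is $P(\chi^2_{np}\le q)$ up to the stated error, whatever the true parameter.

## 6. Discussion and Future Directions

We have shown that one $\chi^2$ calibration serves the matrix Langevin model at all concentrations, and we have determined the dimensions in which it does so. The general theorem is not specific to the Stiefel manifold. For any other exponential family on a manifold, it reduces the same question to conditions (Q) and (S).

The bounds hold for every sample size, but we have not optimized the exponent $1/8$ or the factor $e^{c\rho^2}$. They are not numerically informative for small samples, where an exact level for $\Lambda_{12}$ can be obtained by permuting the group labels. The sharp threshold when $p/n\to1$ remains open, and the case $p=n$ is not covered. It would also be useful to know whether the sets in Remark 1 have the nominal posterior probability throughout the range $np=o(N^2)$ under a suitable prior.

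## Appendix: Proofs of the Theorems

Let $\xi_1,\xi_2,\dots$ be the standardized observations. Write $\bar\xi$ for the mean of the first $N$, and put $Q=N|\bar\xi|^2$. We use the fact that the $\chi^2_k$ density is at most $c/\sqrt k$ for $k\ge2$.

**Lemma 5.** *Assume (Q). If $\sum a_i^2=1$ and $\max a_i^2\le1/N$, then*
$$\operatorname{dist}\Big(\big|\textstyle\sum a_i\xi_i\big|^2,\chi^2_k\Big)\lesssim(\kappa/N)^{1/8}.$$

**Proof of Lemma 5.** We may assume $N\ge\kappa$. The diagonal part $\sum a_i^2|\xi_i|^2$ has mean $k$ and variance at most $\kappa k/N$. In the off-diagonal part $Q'=\sum_{i\ne j}a_ia_j\langle\xi_i,\xi_j\rangle$, replace the $\xi_i$ one at a time by standard normal vectors.

At step $i$, the variable being replaced enters only through $2a_i\langle S_i,\xi_i\rangle$, where $S_i$ is the weighted sum of the others. The first two conditional moments of this term are unchanged. By (Q), $E|\langle u,\xi_i\rangle|^3\lesssim\sqrt\kappa\,|u|^3$ and $E|S_i|^4\lesssim k^2$. For a smooth $f$, the total change in $Ef(Q'/\sqrt k)$ is therefore
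$$\lesssim\|f'''\|_\infty\sqrt\kappa\sum|a_i|^3\le\|f'''\|_\infty\sqrt{\kappa/N}.$$
Take for $f$ a step function smoothed over a width $x$, and apply Chebyshev's inequality to the diagonal parts. The distance is then $\lesssim x+x^{-3}\sqrt{\kappa/N}+x^{-2}\kappa/N$. Choose $x=(\kappa/N)^{1/8}$. ∎

**Lemma 6.** *Put $\nu=N/\kappa$ and $\epsilon=\sqrt k/\nu$, and let $0<x\le1$. Under (Q) and (S),*
$$P(|\Lambda-Q|>x\sqrt k)\lesssim x^{-2}(\epsilon+\nu^{-1/2}).\tag{9}$$
*Under (Q) alone, this probability is $\lesssim k\,x^{-2/3}\nu^{-1/3}$.*

**Proof of Lemma 6.** We may assume $\nu\ge1$. After an affine change of coordinates, the true law has mean $0$ and covariance $\mathbf I$. Let $\mathcal I=\mathcal I_\theta$. On the open set $\mathcal M$ of rescaled means, define
$$R(w)=\kappa\,\mathcal I(w/\sqrt\kappa)-\tfrac12|w|^2,\qquad r=\nabla R,\qquad B=\nabla^2R,\qquad T=\operatorname{tr}B.$$
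All four vanish at $w=0$. At $\bar w=\sqrt\kappa\,\bar\xi$ we have $\Lambda-Q=2\nu R(\bar w)$.

A family with open parameter space is steep (Barndorff-Nielsen, 1978). Since $w+r(w)$ is an affine function of the natural parameter, $|r|$ tends to infinity at every finite boundary point of $\mathcal M$.

*Step 1: derivative bounds.* We claim that wherever $\|B\|\le1/2$, for all vectors $u$ and all fixed symmetric matrices $A$,
$$|\partial_uB|\lesssim|u|,\qquad|\nabla\langle A,B\rangle|\lesssim|A|,\qquad\sum_a(\partial_aB)^2\preceq c\,\mathbf I,\qquad|\nabla^2\langle A,B\rangle|\lesssim|A|.\tag{10}$$
Work in coordinates that standardize the member of the family corresponding to the point considered, and put $\Omega_e=E[\xi_e\,\xi\xi^T]$, where $\xi_e$ now denotes a coordinate. By (Q) and Cauchy–Schwarz,
$$\sum_e\langle\Omega_e,A\rangle^2\le\kappa|A|^2.$$
By duality and symmetry of the third moments, $u^T(\sum_e\Omega_e^2)u=|\sum_eu_e\Omega_e|^2\le\kappa|u|^2$.

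The Hessian of $\mathcal I$ is the inverse covariance. Differentiating it gives $\partial_e\nabla^2\mathcal I=-\Omega_e$ and
$$\begin{aligned}\nabla^4\mathcal I[A,A']={}&-\operatorname{Cov}(\xi^TA\xi,\xi^TA'\xi)+2\langle A,A'\rangle\\&+2\sum_e\operatorname{tr}(\Omega_eA\Omega_eA')+\sum_e\langle\Omega_e,A\rangle\langle\Omega_e,A'\rangle.\end{aligned}$$
Since $\sum_e|\Omega_eA|^2\le\kappa|A|^2$, this is at most $6\kappa|A||A'|$ in modulus.

Returning to the original coordinates costs an absolute factor, because the inverse covariance is $\mathbf I+B$. Rescaling divides the third derivatives by $\sqrt\kappa$ and the fourth by $\kappa$. This proves (10), whose first three bounds are equivalent by symmetry.

Integrating the first bound along rays shows that a ball $\{|w|\le c\}$ lies in $\mathcal M$, and that $|R(w)|\lesssim|w|^3$ on it. Since $E|\bar w|^2=k/\nu$, Markov's inequality gives the assertion under (Q) alone.

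*Step 2: a potential.* For (9) we may assume $\epsilon\le1/16$. Define
$$\Phi=\frac{R^2}{\epsilon^2}+\frac{T^2}k+\frac1\epsilon\Big(|r|^2+\frac{|B|^2}\nu+\operatorname{tr}B^4\Big).$$
We shall repeatedly use $\nu\epsilon=\sqrt k\ge1$ and
$$|R|\le\epsilon\sqrt\Phi,\qquad|T|\le\sqrt{k\Phi},\qquad\max\big(|r|^2,\ |B|^2/\nu,\ |B^2|^2\big)\le\epsilon\Phi.\tag{11}$$
On $\{\Phi\le1\}$ we have $\|B\|\le1/2$, so (10) applies there. This set is closed in $\mathbb R^k$, because $r$ is bounded on it.

Fix a smooth nondecreasing function $\eta$ with $\eta(v)=v$ on $[0,1/2]$ and $\eta$ constant on $[1,\infty)$. Then $f=\eta(\Phi)$, extended by that constant outside $\mathcal M$, is smooth on $\mathbb R^k$. Its Hessian is bounded, by the estimates of Step 3.

Let $\tau_i$ be independent Stein kernels for the observations, and let $\bar\tau$ be their mean. Apply (S) to each observation with the others held fixed. This gives
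$$\frac d{dt}Ef(t\bar w)=\frac t\nu E\langle\bar\tau,\nabla^2f(t\bar w)\rangle.\tag{12}$$
Put $Z=|\bar\tau-\mathbf I|/\sqrt\nu$. Independence gives $EZ^2\le\epsilon^2$. For a symmetric matrix $H$,
$$\frac{|\langle\bar\tau,H\rangle|}\nu\le[H]:=\frac{|\operatorname{tr}H|}\nu+\frac{Z|H|}{\sqrt\nu}.$$

*Step 3: the Hessian of the potential.* We show that, on $\{\Phi\le1\}$,
$$[\nabla^2f]\lesssim\mathcal E:=\Phi+\frac{(\epsilon+Z)^2}\epsilon+\frac Z{\epsilon\sqrt\nu}.\tag{13}$$
We have $[H]\lesssim\mathcal E$ in each of the following three cases.

- (i) $H=vv^T$ with $|v|^2\lesssim\Phi/\epsilon$. Here $[H]\lesssim\Phi/(\nu\epsilon)+Z/(\epsilon\sqrt\nu)$.
- (ii) $|H|\lesssim1+\sqrt{\Phi/\epsilon}$. Here we use $[H]\le(\epsilon+Z)|H|$.
- (iii) $|\operatorname{tr}H|\lesssim\nu\Phi$ and $|H|\lesssim\sqrt{\nu\Phi/\epsilon}$. Here $[H]\lesssim\Phi+Z\sqrt{\Phi/\epsilon}$.

Now apply (10) and (11) to the five terms of $\Phi$.

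1. The Hessian of $R^2/\epsilon^2$ is $2rr^T/\epsilon^2+2RB/\epsilon^2$. These summands are of types (i) and (iii).

2. Both $|\nabla T|$ and $|\nabla^2T|$ are $\lesssim\sqrt k$. The Hessian of $T^2/k$ thus has norm $\lesssim1$, and is of type (ii).

3. The Hessian of $|r|^2/\epsilon$ is $2B^2/\epsilon+2\partial_rB/\epsilon$, where $\partial_rB=\sum_ar_a\partial_aB$. These summands are of types (iii) and (ii).

4. The Hessian of $|B|^2$ is twice the Gram matrix $(\langle\partial_aB,\partial_bB\rangle)$, plus $2\nabla^2\langle A,B\rangle$ evaluated at $A=B$. The Gram matrix has operator norm $\lesssim1$, so the sum has norm $\lesssim\sqrt k$. After division by $\nu\epsilon=\sqrt k$, it is of type (ii).

5. The Hessian of $\operatorname{tr}B^4$ is $H+4\nabla^2\langle A,B\rangle$, evaluated at $A=B^3$, where
$$|u^THu|\le12\operatorname{tr}\big(B^2(\partial_uB)^2\big).$$
The second summand has norm $\lesssim|B^3|\le\sqrt{\epsilon\Phi}$, so after division by $\epsilon$ it is of type (ii). Take $u$ in an eigenbasis of $H$ and use (10). The eigenvalues of $H$ are then $\lesssim1$ in modulus, and their moduli have sum $\lesssim|B|^2$. Thus $|\operatorname{tr}H|\lesssim|B|^2$ and $|H|\lesssim|B|$, so $H/\epsilon$ is of type (iii).

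Finally, the gradients of the five terms have norms at most a constant times
$$\frac{|R||r|}{\epsilon^2},\qquad\frac{|T|}{\sqrt k},\qquad\frac{|r|}\epsilon,\qquad\frac{|B|}{\nu\epsilon},\qquad\frac{|B^3|}\epsilon.$$
Each is at most $\sqrt{\Phi/\epsilon}$ by (11). Hence $\nabla\Phi\,\nabla\Phi^T$ is of type (i). Since $\nabla^2f=\eta'\nabla^2\Phi+\eta''\nabla\Phi\,\nabla\Phi^T$, this proves (13).

*Step 4: conclusion.* On $\{\Phi\le1\}$ we have $\Phi\le2f$, and elsewhere $\nabla^2f=0$. For $0\le t\le1$, equations (12) and (13) therefore give
$$\frac d{dt}Ef(t\bar w)\lesssim Ef(t\bar w)+\epsilon+\nu^{-1/2}.$$
Since $f(0)=0$, Grönwall's inequality yields $Ef(\bar w)\lesssim\epsilon+\nu^{-1/2}$.

If $|\Lambda-Q|>x\sqrt k$, then either $\bar w\notin\mathcal M$ or $|R(\bar w)|>x\epsilon/2$. In both cases $f(\bar w)\ge x^2/4$. Markov's inequality gives (9). ∎

**Proof of Theorem 1.** For $0<x\le1$,
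$$\operatorname{dist}(\Lambda,\chi^2_k)\lesssim\operatorname{dist}(Q,\chi^2_k)+x+P(|\Lambda-Q|>x\sqrt k).$$
Apply Lemmas 5 and 6, with $x=(\epsilon^2+1/\nu)^{1/8}$ for (a) and $x=\nu^{-1/8}$ for (b). If $x>1$, the claims are trivial.

For (c), apply Lemma 6 to each of the three terms in (1), at the true parameter. Their quadratic parts combine to
$$\frac{N_1N_2}{N_1+N_2}\,\big|\bar\xi^{(1)}-\bar\xi^{(2)}\big|^2,$$
where $\bar\xi^{(1)}$ and $\bar\xi^{(2)}$ are the standardized group means. This has the form treated in Lemma 5, with $\max a_i^2\le1/\min(N_1,N_2)$. ∎

**Proof of Theorem 2.** Put $k=np$. If $\sigma\ge\sigma_0$, parts (a) and (b) follow from Lemma 4(b) and Theorem 1(a),(c). If $\sigma<\sigma_0$, then $n<\sigma_0\rho$. In that case Lemma 4(a) and Theorem 1(b),(c) give the bound $c\rho^{c}N^{-1/8}$, which suffices.

Sufficiency in (c) is part (a). For necessity, pass to a subsequence along which $k\ge\delta^2N^2$ for some $\delta>0$, and take $F=0$. Then $k\to\infty$ and $Q=Nn|\overline W|^2$. By Lemmas 4 and 5, $(Q-k)/\sqrt{2k}$ is asymptotically standard normal. Lemma 1(c) gives
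$$\Lambda\ge Q+\frac{Q^2}{4\rho Nk}.$$
With probability tending to one, $Q\ge k/2$, and then $\Lambda\ge Q+\delta\sqrt k/(16\rho)$. Since $\rho$ is bounded, $\limsup P(\Lambda\le k)<1/2$. On the other hand, $P(\chi^2_k\le k)\to1/2$. ∎
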